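\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[The generalized Boson-Fermion correspondence]{A constant term proof of the generalized Boson-Fermion correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a proof of Lam's generalized Boson-Fermion correspondence in
which no commutator is evaluated. The correspondence is read off from
one identity between constant terms, which holds on a spanning set of
the Heisenberg algebra either by definition or because both sides
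vanish. The same argument gives the Pieri and Cauchy identities. We
also determine exactly which hypothesis the correspondence requires.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The Heisenberg algebra $H$ acts both on semi-infinite wedges and on the
ring $\Lambda_K$ of symmetric functions, and the classical
Boson-Fermion correspondence matches the two actions by sending wedges
to Schur functions~\cite{KR}. Lam~\cite{Lam} extended this to a graded
representation $V$ of $H$ with a chosen basis $\{v_s \mid s \in S\}$
and a chosen basis vector $v_b$. He attached to these data two
families of symmetric functions $F_s$ and $G_s$, defined by
tableaux-like sums, and his main result has three parts.
\begin{enumerate}
\item The linear map $\Phi: v_s \mapsto G_s$ commutes with $H$
\cite[Theorem 6]{Lam}.
\item The two families obey Pieri rules \cite[Theorem 7]{Lam}.
\item They obey a Cauchy identity, which extends to skew shapes
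\cite[Theorem 9]{Lam}.
\end{enumerate}

\medskip

Our purpose is to prove all three with as little computation as
possible. Write $\ct(f)$ for the constant term of $f \in \Lambda_K$
and $\eps(v)$ for the coefficient of $v_b$ in $v \in V$. The proof of
(1) consists of the identity
\[
\ct(h \cdot \Phi(v)) = \eps(h \cdot v) \qquad (h \in H,\ v \in V).
\]
When $h$ involves only lowering operators, this is the definition of
$\Phi$. When $h$ begins with a raising operator, it reads $0=0$. Such
elements span $H$, and the identity says that $h \cdot \Phi(v)$ and
$\Phi(h \cdot v)$ have the same coefficients. Part (2) is a special
case of (1). For (3) we repeat the argument with $\eps$ replaced by
the identity map of $V$.

One point in the statement needs care. In~\cite{Lam}, $v_b$ is assumed
to be killed by the lowering operators. The proof given there also
uses that $\eps$ kills the images of the raising operators. This
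second condition is automatic if $V$ is irreducible, or if raising and
lowering operators are adjoint, but without it (1) is false
(Example~\ref{ex:counter}). We show that it is necessary and
sufficient, so that (1) is proved in every case in which it is true.
The same condition governs one of the four Pieri rules. The other
three, and both Cauchy identities, are proved under Lam's hypotheses
or weaker ones.

\medskip

We know of two earlier routes to (1). Lam expands $G_s$ in power sums
and makes separate calculations for raising and for lowering
operators, using a formula for the commutator of a generator with a
monomial. His Cauchy identity rests on a further counting lemma. The
shorter route, which in the classical case is found in Jimbo and
Miwa~\cite{JM}, first rewrites $G_s$ as a matrix coefficient of the
half vertex operator $\exp(\sum_k p_kB_k/k)$. One then differentiates
this operator to treat $B_k$, and conjugates by it to treat $B_{-k}$.
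Brubaker, Buciumas, Bump and Gustafsson~\cite{BBBG} and
Hardt~\cite{Har} develop Lam's theory in that language. Our proof of
(1) omits the rewriting and both calculations. It works with the
monomial definition of $G_s$, and handles all elements of $H$ at once.

The principle behind the argument is not new. It is Frobenius
reciprocity for a coinduced module, familiar from the universal
property of dual Verma modules. For maps \emph{out of} Fock space,
reciprocity is the usual tool; see for instance~\cite{Kle}. Bergeron,
Mykytiuk, Sottile and van Willigenburg~\cite{BMSW} already regarded
generating functions like $G_s$ as linear functionals on an algebra of
operators. Fomin~\cite{Fom} and Numata~\cite{Num} derive Cauchy and
Pieri identities from a commutation relation that they take as an
axiom, and the raising half of our Theorem~\ref{thm:skew} is a form of
\cite[Proposition 3.1]{Num}. What we contribute is the proof.
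Grinberg~\cite{Gri} has compiled errata to~\cite{Lam}; we have seen
only the beginning of that list, and claim no priority for any
correction made here.

\medskip

Sections~\ref{sec:sym} and~\ref{sec:hei} fix notation for symmetric
functions and for $H$, and Section~\ref{sec:def} recalls Lam's
definitions. The correspondence is proved in Section~\ref{sec:BF} and
the Pieri and Cauchy identities in Section~\ref{sec:PC}.
Section~\ref{sec:converse} shows that our hypothesis is necessary, and
Section~\ref{sec:examples} checks it in examples. References
to~\cite{Lam} are to the preprint of July 2005.

\section{Symmetric functions}
\label{sec:sym}

Fix a field $K$ of characteristic $0$. Let
$\Lambda_K = K[p_1,p_2,\ldots]$ be the ring of symmetric functions in
$x_1,x_2,\ldots$, where $p_k$ is the $k$th power sum. The complete
symmetric functions are given by
$\sum_{k \geq 0} h_ku^k = \exp(\sum_{k \geq 1} p_ku^k/k)$. The letter
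$\alpha$ always denotes a sequence of nonnegative integers with
finitely many nonzero terms. We put $h_\alpha = \prod_i h_{\alpha_i}$
and write $[x^\alpha]f$ for the coefficient of $x^\alpha$ in $f$.

Let $(\cdot,\cdot)$ be the Hall inner product and $f^\perp$ the adjoint
of multiplication by $f$. We use two standard facts
\cite[Chapter I, \S\S 4--5]{Mac}: the $h_\lambda$ form the basis dual
to the monomial symmetric functions $m_\lambda$, and
$p_k^\perp = k\,\partial/\partial p_k$. Since $\ct(f) = (f,1)$, the
first of these gives
\[
\ct(h_\alpha^\perp f) = (f,h_\alpha) = [x^\alpha]f.
\]

\section{The Heisenberg algebra}
\label{sec:hei}

Let $a_1,a_2,\ldots \in K$; we allow some of them to vanish. The
Heisenberg algebra $H$ has generators $B_k$ for
$k \in \Z \setminus \{0\}$, with
\[
[B_k,B_{-k}] = ka_k \qquad (k \geq 1)
\]
and with all other pairs of generators commuting. It acts on
$\Lambda_K$ by
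\[
B_k \mapsto p_k^\perp, \qquad B_{-k} \mapsto a_kp_k \qquad (k \geq 1).
\]
This is the action used in~\cite{Lam}, and we have fixed the signs in
the relations to agree with it.

Let $D_k$ and $U_k$ be the images of $h_k$ under the algebra maps
$\Lambda_K \to H$ given by $p_j \mapsto B_j$ and $p_j \mapsto B_{-j}$
respectively. Put $D_\alpha = \prod_i D_{\alpha_i}$ and
$U_\alpha = \prod_i U_{\alpha_i}$. As the $h_\alpha$ span $\Lambda_K$,
the $D_\alpha$ span the subalgebra $H_+$ generated by
$B_1,B_2,\ldots$. On $\Lambda_K$ the element $D_\alpha$ acts as
$h_\alpha^\perp$, so
\begin{equation}
\label{eq:coeff}
\ct(D_\alpha \cdot f) = [x^\alpha]f.
\end{equation}

\begin{lemma}
\label{lem:span}
The products $B_{-k_1} \cdots B_{-k_r}D_\alpha$, with $r \geq 0$ and
all $k_i \geq 1$, span $H$.
\end{lemma}
\begin{proof}
Commutators of generators are scalars, so reordering a word in the
generators changes it by a combination of shorter words. By induction
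on length, $H$ is spanned by words whose negative letters come first.
The rest of such a word lies in $H_+$.
\end{proof}

\section{Symmetric functions from representations}
\label{sec:def}

As in~\cite{Lam}, let $V$ be a $\Z$-graded representation of $H$ with
finite-dimensional components, on which $B_k$ has degree $-mk$ for a
fixed integer $m \neq 0$. Let $\{v_s \mid s \in S\}$ be a homogeneous
basis, and let $\ip{\cdot,\cdot}$ be the bilinear form making it
orthonormal. Lam's functions are
\[
F_{s/t} = \sum_\alpha x^\alpha \ip{U_\alpha \cdot v_t,v_s},
\qquad
G_{s/t} = \sum_\alpha x^\alpha \ip{D_\alpha \cdot v_s,v_t}.
\]
They are homogeneous because of the grading, and symmetric because
$U_\alpha$ and $D_\alpha$ do not depend on the order of the entries of
$\alpha$.

Fix $b \in S$ and put $F_s = F_{s/b}$, $G_s = G_{s/b}$ and
$\eps(v) = \ip{v,v_b}$. The linear map $\Phi: V \to \Lambda_K$ with
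$\Phi(v_s) = G_s$ is then described by
\begin{equation}
\label{eq:def}
[x^\alpha]\Phi(v) = \eps(D_\alpha \cdot v).
\end{equation}
We call $v_b$ a \emph{highest weight vector} if $B_k \cdot v_b = 0$ for
all $k \geq 1$, and a \emph{dual highest weight vector} if
\begin{equation}
\label{eq:dual}
\eps(B_{-k} \cdot v) = 0 \qquad \text{for all $k \geq 1$ and $v \in V$.}
\end{equation}

The \emph{adjoint representation} $V^*$ is the space $V$ with each
$B_k$ acting as the transpose of $B_{-k}$. The transposes exist
because the graded components are finite-dimensional. They satisfy the
relations of $H$ because $B_k \mapsto B_{-k}$ and transposition both
reverse products. On $V^*$ the elements $D_k$ and $U_k$ act as the
transposes of $U_k$ and $D_k$. Passing from $V$ to $V^*$ therefore
exchanges $F_{s/t}$ with $G_{s/t}$. It also exchanges the two
conditions on $v_b$, since the transpose of $B_k$ has image orthogonal
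to $v_b$ exactly when $B_k \cdot v_b = 0$.

\section{The generalized Boson-Fermion correspondence}
\label{sec:BF}

\begin{theorem}[Generalized Boson-Fermion correspondence]
\label{thm:BF}
If $v_b$ is a dual highest weight vector, then
$\Phi: V \to \Lambda_K$ is a map of $H$-modules. For arbitrary $b$ it
is a map of $H_+$-modules.
\end{theorem}
\begin{proof}
We claim that for all $h \in H$ and $v \in V$,
\begin{equation}
\label{eq:key}
\ct(h \cdot \Phi(v)) = \eps(h \cdot v).
\end{equation}
For $h = D_\alpha$ this is the definition~\eqref{eq:def},
by~\eqref{eq:coeff}. For $h \in B_{-k}H$ with $k \geq 1$ both sides are
zero: a multiple of $p_k$ has no constant term, and
\eqref{eq:dual} holds. Lemma~\ref{lem:span} gives the claim. Now for
any $g \in H$,
\[
[x^\alpha]\bigl(g \cdot \Phi(v)\bigr)
= \ct\bigl(D_\alpha g \cdot \Phi(v)\bigr)
= \eps(D_\alpha g \cdot v)
= [x^\alpha]\Phi(g \cdot v).
\]
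If $g \in H_+$, then \eqref{eq:key} is needed only for $h \in H_+$,
where \eqref{eq:dual} plays no role.
\end{proof}

Applying the theorem to $V^*$ gives the statement for the other family.

\begin{cor}
\label{cor:F}
If $v_b$ is a highest weight vector, then $v_s \mapsto F_s$ is a map of
$H$-modules $V^* \to \Lambda_K$. For arbitrary $b$ it is a map of
$H_+$-modules.
\end{cor}

\begin{remark}
The values $ka_k$ of the commutators appear nowhere in the proof. All
that matters about them is that $V$ and $\Lambda_K$ are modules over
the same algebra.
\end{remark}

\section{Pieri and Cauchy identities}
\label{sec:PC}

Write $h_k[a]$ and $h_k\ip{a}$ for the results of substituting
$p_j \mapsto a_jp_j$ and $p_j \mapsto a_j$ in $h_k$. Thus $U_k$ acts on
$\Lambda_K$ as multiplication by $h_k[a]$.

\begin{theorem}[Generalized Pieri rule]
\label{thm:Pieri}
Let $k \geq 1$ and $s \in S$. For any $b$,
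\[
h_k^\perp G_s = \sum_t \ip{D_k \cdot v_s,v_t}G_t,
\qquad
h_k^\perp F_s = \sum_t \ip{U_k \cdot v_t,v_s}F_t.
\]
If $v_b$ is a dual highest weight vector, respectively a highest
weight vector, then
\[
h_k[a]\,G_s = \sum_t \ip{U_k \cdot v_s,v_t}G_t,
\quad \text{respectively} \quad
h_k[a]\,F_s = \sum_t \ip{D_k \cdot v_t,v_s}F_t.
\]
\end{theorem}
\begin{proof}
These equations say that the maps of Theorem~\ref{thm:BF} and
Corollary~\ref{cor:F} commute with $D_k$ and $U_k$.
\end{proof}

To reach skew shapes we keep the whole vector $D_\alpha \cdot v$
rather than one of its coordinates. Let
$W = \prod_{n \geq 0} (\Lambda_K^n \otimes V)$ be the space of
symmetric power series with coefficients in $V$, where $\Lambda_K^n$ is
the component of degree $n$. Let $H$ act on $W$ by
\[
B_k \mapsto p_k^\perp \otimes 1, \qquad
B_{-k} \mapsto a_kp_k \otimes 1 + 1 \otimes B_{-k} \qquad (k \geq 1).
\]
This is an action, because the added terms $1 \otimes B_{-k}$ commute
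with one another and with all operators on the first factor. The
constant term is now a map $\ct: W \to V$. It still
satisfies~\eqref{eq:coeff}, and
$\ct(B_{-k} \cdot w) = B_{-k} \cdot \ct(w)$ for $k \geq 1$. Define
\[
\Gamma(v) = \sum_\alpha x^\alpha \otimes (D_\alpha \cdot v),
\qquad \text{so that} \qquad
\Gamma(v_s) = \sum_t G_{s/t} \otimes v_t.
\]

\begin{theorem}[Skew correspondence]
\label{thm:skew}
The map $\Gamma: V \to W$ is a map of $H$-modules.
\end{theorem}
\begin{proof}
The identity $\ct(h \cdot \Gamma(v)) = h \cdot v$ holds for
$h = D_\alpha$ by definition, and if it holds for $h$ then it holds for
$B_{-k}h$ with $k \geq 1$. By Lemma~\ref{lem:span} it holds for all
$h \in H$. Taking $h = D_\alpha g$ shows that $g \cdot \Gamma(v)$ and
$\Gamma(g \cdot v)$ have the same coefficient of $x^\alpha$.
\end{proof}

Put
$Q(u) = \sum_{k \geq 0} h_k\ip{a}u^k = \exp(\sum_{k \geq 1} a_ku^k/k)$.

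\begin{theorem}[Generalized Cauchy identity]
\label{thm:Cauchy}
For all $r,t \in S$,
\[
\sum_s F_{s/t}(x)\,G_{s/r}(y)
= \prod_{i,j} Q(x_iy_j) \sum_s F_{r/s}(x)\,G_{t/s}(y).
\]
If $v_b$ is a highest weight vector or a dual highest weight vector,
then
\[
\sum_s F_s(x)\,G_s(y) = \prod_{i,j} Q(x_iy_j).
\]
\end{theorem}
\begin{proof}
In each bidegree all sums are finite, and it suffices to treat
finitely many variables $x_1,\ldots,x_n$. Write the elements of $W$ in
the variables $y$. Consider the power series
\[
U(x) = \sum_\alpha x^\alpha U_\alpha
= \exp\Bigl(\sum_{k \geq 1} p_k(x)B_{-k}/k\Bigr)
\]
with coefficients in $H$. Since $B_{-k}$ acts on $W$ as the sum of the
commuting operators $a_kp_k(y) \otimes 1$ and $1 \otimes B_{-k}$, the
series $U(x)$ acts on $W$ as $\prod_{i,j}Q(x_iy_j) \otimes U(x)$. By
Theorem~\ref{thm:skew}, applied to each coefficient in $x$, we have
$\Gamma(U(x) \cdot v_t) = U(x) \cdot \Gamma(v_t)$. That is,
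\[
\sum_s F_{s/t}(x)\,\Gamma(v_s)
= \prod_{i,j}Q(x_iy_j) \sum_s G_{t/s}(y) \otimes (U(x) \cdot v_s).
\]
The coefficient of $v_r$ is the first identity.

Now take $r=t=b$. If $v_b$ is a highest weight vector then
$G_{b/s} = \delta_{bs}$, and if it is a dual highest weight vector then
$F_{b/s} = \delta_{bs}$. In either case the sum on the right is
$F_{b/b}G_{b/b} = 1$.
\end{proof}

\section{A converse}
\label{sec:converse}

\begin{prop}
\label{prop:converse}
For any $b,s \in S$ and $k \geq 1$,
\begin{equation}
\label{eq:defect}
\Phi(B_{-k} \cdot v_s)
= a_kp_kG_s + \sum_t \ip{B_{-k} \cdot v_t,v_b}\,G_{s/t}.
\end{equation}
The map $\Phi$ is a map of $H$-modules if and only if $v_b$ is a dual
highest weight vector.
\end{prop}
\begin{proof}
Equation~\eqref{eq:defect} is the coefficient of $v_b$ in
$\Gamma(B_{-k} \cdot v_s) = B_{-k} \cdot \Gamma(v_s)$. If $\Phi$ is a
map of $H$-modules, then
\[
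\eps(B_{-k} \cdot v) = \ct \Phi(B_{-k} \cdot v)
= \ct(a_kp_k\Phi(v)) = 0.
\]
The other implication is Theorem~\ref{thm:BF}.
\end{proof}

A highest weight vector need not satisfy~\eqref{eq:dual}.

\begin{example}
\label{ex:counter}
Let all $a_k = 1$, and let $V = \Lambda_K \oplus \Lambda_K$ with the
grading of the second summand raised by one, so that $m=1$. Take a
homogeneous basis whose elements of degrees $0$ and $1$ are
\[
v_o = (1,0), \qquad v_b = (0,1), \qquad v_d = (p_1,-1).
\]
Then $v_b$ is a highest weight vector. For reasons of degree,
$G_o = 0$, $G_b = 1$ and $G_d = 0$. But $B_{-1} \cdot v_o = v_b + v_d$,
so
\[
\Phi(B_{-1} \cdot v_o) = 1, \qquad B_{-1} \cdot \Phi(v_o) = 0.
\]
As $U_1 = B_{-1}$, the Pieri rule for $h_1[a]\,G_o$ fails as well.
\end{example}

\begin{remark}
Condition~\eqref{eq:dual} enters the proof of \cite[Theorem 6]{Lam} at
its first step. There $B_{-k}$ is moved past a monomial $B_\lambda$ in
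the lowering operators, and the term
$\ip{B_{-k}B_\lambda \cdot v_s,v_b}$ is discarded. For
$\lambda = \emptyset$, the vanishing of this term is
exactly~\eqref{eq:dual}.
\end{remark}

\section{Examples}
\label{sec:examples}

In each of the following situations $v_b$ satisfies both conditions of
Section~\ref{sec:def}, so that all the conclusions of
Sections~\ref{sec:BF} and~\ref{sec:PC} hold.

\subsection{Bottom elements}
Suppose that $V$ is zero in the degrees $\deg(v_b) - mk$ for
$k \geq 1$. Then both conditions hold for reasons of degree. This
covers the representations in~\cite{Lam} that produce the Schur,
Hall-Littlewood and Macdonald functions, where $S$ is the set of
partitions and $b = \emptyset$.

\subsection{Irreducible representations}
Suppose that $v_b$ is a highest weight vector which generates $V$, as
it must if $V$ is irreducible. By Lemma~\ref{lem:span}, $V$ is spanned
by the vectors $B_{-k_1} \cdots B_{-k_r} \cdot v_b$, and we are in the
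previous case.

\subsection{Ribbon functions}
If $B_k$ and $B_{-k}$ are adjoint for every $k$, then $V^* = V$ and
every highest weight basis vector is also a dual one. This is the
setting in which \cite{Lam} treats the ribbon functions of Lascoux,
Leclerc and Thibon~\cite{LLT}.

\subsection{Direct sums and tensor products}
Suppose that $v_b \in V$ and $v_{b'} \in V'$ satisfy both conditions.
If $V$ and $V'$ have the same parameters, then $v_b$ satisfies them in
$V \oplus V'$, with the union of the two bases. On $V \otimes V'$ the
generators act by $B_k \otimes 1 + 1 \otimes B_k$, and the parameters
add. Both conditions hold for $v_b \otimes v_{b'}$, since they hold for
each of the two summands of this operator. (We assume here that the
sum or product is graded as in Section~\ref{sec:def}.)

\end{document}
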